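\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[equation]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\MMb}{\overline{\mathcal{M}}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\YY}{\mathcal{Y}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\Ub}{\overline{U}}
\newcommand{\TMF}{\mathrm{TMF}}
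\newcommand{\Tmf}{\mathrm{Tmf}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rk}{rk}

\begin{document}
\title{Topological modular forms with level structure:\\ Local and integral decompositions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We decompose the $\TMF$-module attached to an arbitrary finite \'etale cover of the moduli stack of elliptic curves after localization at a prime, without completion. For the classical level structures we remove the localization as well. In particular, there is one $24$-cell complex $Y$ such that $\TMF_1(n)$ is a sum of copies of $\TMF[\frac1n]\wedge Y$ for every $n\geq 5$. We give applications to equivariant $\TMF$, prove the periodic part of a conjecture of Meier and Ozornova, and disprove its compactified part.
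\end{abstract}
\tableofcontents

\section{Introduction}
Level structures appear as soon as one asks for the fixed points of equivariant elliptic cohomology. For the equivariant theory $\TMF$ of Lurie \cite{Lur19} and Gepner--Meier \cite{GM}, the spectrum $\TMF^{C_n}[\frac1n]$ is the product of the spectra $\TMF_1(k)[\frac1n]$ for $k|n$. The homotopy rings of these factors quickly become complicated as the level grows.

Meier discovered that their structure as $\TMF$-modules is much simpler. Let $n\geq2$ and let $l$ be a prime not dividing $n$. By \cite[Theorem 1.1]{Mei18}, the $l$-completion of $\TMF_1(n)$ is a sum of shifts of the $l$-completion of $\TMF_1(3)$, $\TMF_1(2)$ or $\TMF$, according as $l=2$, $l=3$ or $l>3$. The same follows for the complement of $\TMF$ in $\TMF^{C_n}$; multiplicities are given in \cite{Mei16}. Meier replaces completion by localization when $\pi_1\Tmf_1(n)$ has no $l$-torsion. This is a condition on modular forms of weight one, and it fails for example for $(n,l)=(65,2)$ and $(74,3)$. For $l>3$, localization always suffices by \cite[Theorem A]{Mei15}; see \cite{GM} for the equivariant consequence.

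Our first theorem requires neither a completion nor a localization. Let $d_n=n^2\prod_{p|n}(1-p^{-2})$ be the degree of $\MM_1(n)$ over the moduli stack $\MM$ of elliptic curves.

\begin{thm}\label{thm:main}
There is a finite spectrum $Y$ with $24$ cells, all of even dimension, for which there are the following equivalences of $\TMF$-modules.
\begin{enumerate}
\item For every $n\geq5$,
\[\TMF_1(n)\simeq \bigl(\TMF[\tfrac1n]\wedge Y\bigr)^{\oplus d_n/24}.\]
\item If $G$ is a finite abelian group and $G_6$ is the product of its Sylow subgroups at $2$ and $3$, then
\[\TMF^G\simeq \TMF^{G_6}\oplus(\TMF\wedge Y)^{\oplus(|G|^2-|G_6|^2)/24}.\]
In particular, $\TMF^{C_n}\simeq\TMF\oplus(\TMF\wedge Y)^{\oplus(n^2-1)/24}$ if $n$ is prime to $6$.
\end{enumerate}
\end{thm}

Note that the order of $G$ is not inverted in the second part. The restrictions on $n$ are forced by ranks: $24$ does not divide $d_n$ for $n\leq4$, and it divides $n^2-1$ only if $n$ is prime to $6$. We do not determine the remaining summand $\TMF^{G_6}$. It is known for $C_2$ and $C_3$ by work of Chua \cite{Chua} and Lin--Tominaga--Yamashita \cite{LTY}.

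Theorem \ref{thm:main} rests on a local decomposition for all finite \'etale covers $\XX$ of $\MM_{(l)}$. We write $\TMF(\XX)=\OO^{top}(\XX)$. For $l\in\{2,3\}$, let $E_{ss}$ be the supersingular elliptic curve over $\overline{\F}_l$ and let $\G$ be its automorphism group. This group is $SL_2(\F_3)$ for $l=2$ and $C_3\rtimes C_4$ for $l=3$. Let $\DD_r$ be the cover of $\MM[\frac1r]$ that parametrizes $r$-th roots of the discriminant $\Delta$, where $r|12$.

\begin{thm}\label{thm:local}
Let $l\in\{2,3\}$ and let $\XX\to\MM_{(l)}$ be finite \'etale. Write its fiber over $E_{ss}$ as a union of orbits $\coprod_i\G/K_i$. Then
\[\TMF(\XX)\simeq\bigoplus_i\TMF(\YY_{K_i})\]
as $\TMF$-modules, where the covers $\YY_K$ and their modules are the $l$-localizations of the entries of the following table.
\begin{center}
\renewcommand{\arraystretch}{1.25}\small
\begin{tabular}{c|c|c||c|c|c}
\multicolumn{3}{c||}{$l=2$}&\multicolumn{3}{c}{$l=3$}\\
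$K$&$\YY_K$&$\TMF(\YY_K)$&$K$&$\YY_K$&$\TMF(\YY_K)$\\ \hline
$\G$&$\MM$&$\TMF$&$\G$&$\MM$&$\TMF$\\
$Q_8$&$\DD_3$&$\bigoplus_{i=0}^2\Sigma^{64i}\TMF$&$C_6$&$\DD_2$&$\TMF\oplus\Sigma^{36}\TMF$\\
$C_4$&$\MM_0(5)$&$\TMF_0(5)$&$C_3$&$\DD_4$&$\bigoplus_{i=0}^3\Sigma^{18i}\TMF$\\
$C_6$&$\MM_0(3)$&$\TMF_0(3)$&$C_4$&$\MM_1(2)$&$\TMF_1(2)$\\
$C_2$&$\MM_0(3)\times\DD_3$&$\bigoplus_{i=0}^2\Sigma^{16i}\TMF_0(3)$&$C_2$&$\MM_1(2)\times\DD_2$&$\bigoplus_{i=0}^1\Sigma^{4i}\TMF_1(2)$\\
$C_3$&$\MM_1(3)$&$\TMF_1(3)$&$1$&$\MM_1(2)\times\DD_4$&$\bigoplus_{i=0}^3\Sigma^{2i}\TMF_1(2)$\\
$1$&$\MM_1(3)\times\DD_3$&$\bigoplus_{i=0}^2\Sigma^{2i}\TMF_1(3)$&&&
\end{tabular}
\end{center}
\end{thm}

For $n\geq4$ the action of $\G$ on the fiber of $\MM_1(n)$ is free, so the rows $K=1$ give Meier's splitting without completion. Theorem \ref{thm:local} also applies to the fixed points of nonabelian finite groups of order prime to $l$ (Corollary \ref{cor:nonabelian}).

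The spectra $\TMF_0(n)$ were less well understood. Meier split them $2$-adically if $4\nmid\varphi(n)$ and $3$-adically if $3\nmid\varphi(n)$ \cite{Mei18}. Meier and Ozornova \cite{MO} decomposed $\TMF_0(7)_{(3)}$ and conjectured that every $\TMF_0(n)_{(3)}$ is a sum of shifts of $\TMF_{(3)}$ and $\TMF_1(2)_{(3)}$. At the prime $2$ they predicted a splitting into shifts of $\TMF_1(3)$, $\TMF_0(3)$ and $\TMF_0(5)$. We confirm both statements. Put
\[m=n\prod_{p|n}(1+\tfrac1p),\qquad \kappa=\frac{m-3\nu_2-4\nu_3}{12},\]
where $\nu_2$ and $\nu_3$ are the numbers of roots of $x^2+1$ and $x^2+x+1$ in $\Z/n$. These are the numbers of elliptic points of $\Gamma_0(n)$.

\begin{thm}\label{thm:zero}
Let $n\geq2$.
\begin{enumerate}
\item If $2\nmid n$, then after localization at $2$
\[\TMF_0(n)\simeq\TMF_0(5)^{\oplus\nu_2/2}\oplus\TMF_0(3)^{\oplus\nu_3}\oplus\Bigl(\bigoplus_{i=0}^2\Sigma^{16i}\TMF_0(3)\Bigr)^{\oplus\kappa}.\]
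\item If $3\nmid n$, then after localization at $3$
\[\TMF_0(n)\simeq(\TMF\oplus\Sigma^{36}\TMF)^{\oplus\nu_3/2}\oplus\TMF_1(2)^{\oplus\nu_2}\oplus\bigl(\TMF_1(2)\oplus\Sigma^4\TMF_1(2)\bigr)^{\oplus(m-3\nu_2-\nu_3)/6}.\]
\item There are $\TMF$-modules $T_5,T_7,T_{11}$ with $T_p[\frac1p]\simeq\TMF_0(p)$ such that for all $n\geq5$
\[\TMF_0(n)\simeq\bigl(T_5^{\oplus\nu_2/2}\oplus T_7^{\oplus\nu_3/2}\oplus T_{11}^{\oplus\kappa}\bigr)[\tfrac1n].\]
\end{enumerate}
\end{thm}

\subsection*{Compactifications}
The conjecture in the introduction of \cite{MO} has a second part. It asserts that $\Tmf_0(n)_{(3)}$ is a sum of shifts of $\Tmf_1(2)_{(3)}$ and of invertible $\Tmf_{(3)}$-modules whenever $H^1(\MMb_0(n);\omega)$ has no $3$-torsion. Our description of the periodic modules shows that this part is false.

\begin{thm}\label{thm:counter}
Suppose that $3\nmid n$ and $\nu_3\geq4$, for example $n=91$. Then $H^1(\MMb_0(n);\omega)$ has no $3$-torsion, but $\Tmf_0(n)_{(3)}$ is not a sum of shifts of $\Tmf_1(2)_{(3)}$ and of invertible $\Tmf_{(3)}$-modules.
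\end{thm}

\subsection*{Structure of the article}
Section \ref{sec:covers} reduces our questions to questions about vector bundles. Splitting a vector bundle first and realizing the splitting afterwards is the strategy of \cite{Mei22,Mei18}. There the realization comes from the vanishing of higher cohomology. This is not available for general covers, and we use multiplicative norms instead.

Section \ref{sec:local} shows that the relevant vector bundles on $\MM_{(l)}$ are determined at the supersingular point. That the orbits in the supersingular fiber govern the $K(2)$-localization is well known; see \cite[Section 6.2]{Mei18}. The passage from there to the $l$-localization is a patching argument in the style of Milnor \cite{Mil71}.

Section \ref{sec:integral} proves a local-global principle. It follows the id\`elic computation of class groups of orders \cite{CR}, and a substitution trick familiar from Quillen patching \cite{Qui76} takes the place of strong approximation. Section \ref{sec:equivariant} treats equivariant $\TMF$ and Section \ref{sec:compact} proves Theorem \ref{thm:counter}.

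\subsection*{Conventions}
\begin{itemize}
\item $R$ denotes a subring of $\Q$. We write $\MM_R$ and $\TMF_R$ for the localizations.
\item A \emph{cover} is a representable finite \'etale map. Products of covers are taken over $\MM_R$, and quotients by groups are stack quotients.
\item We write $V(k)=V\otimes\omega^{k}$ for the twists of a vector bundle $V$.
\end{itemize}

\section{$\TMF$ and finite \'etale covers}\label{sec:covers}
In this section we check the entries of the table in Theorem \ref{thm:local} and show that the module $\TMF(\XX)$ is determined by its underlying vector bundle.

\subsection{Definitions and basic properties}
Put $A=R[j]$ and $\theta=j(j-1728)$. The coarse moduli space of $\MM_R$ is $\Spec A$. For vector bundles $V$ and $W$ on $\MM_R$, the $A$-module $\Hom(V,W)$ is finitely generated and its formation commutes with flat base change in $A$. Over $A[\theta^{-1}]$ the stack $\MM_R$ is $\Spec A[\theta^{-1}]\times BC_2$ \cite[Lemma 3.2]{Shin}.

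The automorphism $[-1]$ of the universal curve acts on each vector bundle by an involution $\tau$, which commutes with all morphisms. We call the bundle \emph{even} if $\tau=1$ and \emph{odd} if $\tau=-1$. If $6\in R^\times$, quasi-coherent sheaves on $\MM_R$ have no higher cohomology. On $\MM_{(2)}$ and $\MM_{(3)}$ higher cohomology is killed by $24$, as $\MM_1(5)$ is an affine cover of this degree.

By Mathew--Meier \cite{MM15}, global sections give a symmetric monoidal equivalence between quasi-coherent $\OO^{top}$-modules on $\MM_R$ and $\TMF_R$-modules. Moreover, the descent spectral sequences have a horizontal vanishing line at a finite page. The same holds for $\MMb$ and $\Tmf$.

\begin{defi}
A $\TMF_R$-module $M$ is \emph{locally free} if its sheaf is \'etale locally a finite sum of copies of $\OO^{top}$. We denote by $V(M)$ the vector bundle given by $\pi_0$ of this sheaf.
\end{defi}

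Locally free modules are compact. A map between them is an equivalence if and only if it induces an isomorphism of vector bundles. For a cover $p\colon\XX\to\MM_R$ the module $\TMF(\XX)$ is locally free, with vector bundle $V(\XX)=p_*\OO_\XX$. We abbreviate $V_i(n)=V(\MM_i(n))$ for $i=0,1$. The invertible modular forms $b_4$ and $a_3$ give isomorphisms
\[V_1(2)\cong V_1(2)(4)\qquad\text{and}\qquad V_1(3)\cong V_1(3)(3),\]
and they make $\TMF_1(2)$ and $\TMF_1(3)$ periodic with periods $8$ and $6$. The module $\TMF_0(3)$ is $48$-periodic \cite{MR09}.

Finally, the modular forms $j$ and $\Delta^{\pm24}$ lift to $\pi_*\TMF$. So do $\Delta^8$ after localization at $2$ and $\Delta^3$ after localization at $3$; see \cite[Proposition 4.6]{Hop02} and \cite{BR}.

\subsection{The supersingular point}
Let $l\in\{2,3\}$ and $R=\Z_{(l)}$. The only maximal ideal of $A$ containing $\theta$ is $\mathfrak m=(l,j)$. Let $\W$ be the Witt ring of $\overline\F_l$, let $\widehat A=\W[[j]]$ and let $S\cong\W[[u]]$ be the universal deformation ring of $E_{ss}$. The group $\G/\{\pm1\}$ acts faithfully on $S$, and the base change of $\MM_R$ to $\widehat A$ is $\Spec S/\G$. We denote the pullback of a vector bundle $V$ to this stack by $\widehat V$.

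As $S$ is strictly henselian, a cover with supersingular fiber $X$ pulls back to $(X\times\Spec S)/\G$. Thus $\widehat V(\XX)$ depends only on the $\G$-set $X$.

\begin{lemma}\label{lem:models}
The table in Theorem \ref{thm:local} lists the subgroups of $\G$ up to conjugacy. The supersingular fiber of $\YY_K$ is $\G/K$, and $\TMF(\YY_K)$ is as stated.
\end{lemma}
\begin{proof}
The list of subgroups is elementary. The character by which $\G$ acts on invariant differentials has kernel $Q_8$ for $l=2$ and $C_3$ for $l=3$. This gives the fibers of the $\DD_r$.

For $l=2$ we have $\G=SL(E_{ss}[3])$, which gives the fibers of $\MM_1(3)$ and $\MM_0(3)$. The group $\G$ also embeds into $SL(E_{ss}[5])$. Here an element of order $4$ fixes a line and the stabilizer of a line has order $20$, so the six lines form the orbit $\G/C_4$. For $l=3$ the group $\G/\{\pm1\}$ is the permutation group of the three points of order $2$. The fibers of the products follow.

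For $(l,r)=(2,3)$ put $x=(\Delta^{1/r})^8$, and for $(l,r)=(3,2)$ or $(3,4)$ put $x=(\Delta^{1/r})^3$. Then $x^r$ is an invertible permanent cycle in the descent spectral sequence of $\DD_r$. As $r$ is invertible, the Leibniz rule shows that $x$ is a permanent cycle. The powers $1,x,\dots,x^{r-1}$ form a basis of $\pi_*\OO^{top}[\Delta^{1/r}]$ over $\pi_*\OO^{top}$, so $\TMF(\DD_r)$ is free on their lifts. The remaining entries follow from $\TMF(\XX\times\YY)\simeq\TMF(\XX)\wedge_{\TMF}\TMF(\YY)$ and the periodicities above.
\end{proof}

\subsection{A lifting statement}
Although the descent spectral sequence of a cover may have many differentials, none of them starts in bidegree $(0,0)$.

\begin{prop}\label{prop:edge}
Let $l\in\{2,3\}$ and let $\ZZ$ be a cover of $\MM_{(l)}$. Then the edge map $\pi_0\TMF(\ZZ)\to H^0(\ZZ;\OO)$ is surjective.
\end{prop}
\begin{proof}
Let $B=H^0(\ZZ;\OO)$ and let $B_0\subset B$ be the image of the edge map, a subring containing $j$. We begin with two observations.

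First, it suffices to show $\Omega_{B/B_0}/l=0$. Indeed, if $B$ survives to the $E_r$-page, then $d_r$ is a $B_0$-linear derivation from $B$ to a module killed by a power of $l$. It therefore vanishes.

Secondly, let $\ZZ'\to\ZZ$ be a cover, with corresponding rings $B_0'\subset B'$. Then the trace and the norm carry $B'_0$ into $B_0$. To see this, assume that $\ZZ$ is connected and write $\ZZ'=(\widetilde\ZZ\times X)/H$ for an $H$-Galois cover $\widetilde\ZZ\to\ZZ$ and a finite $H$-set $X$. As $E=\TMF(\widetilde\ZZ)$ is an $E_\infty$-ring with $H$-action, sum and product are $H$-equivariant maps $(\Omega^\infty E)^X\to\Omega^\infty E$. On homotopy fixed points they induce lifts of the trace and the norm.

Now consider $\NN=\MM_1(5)/\{\pm1\}$. All its points have automorphism group $\{\pm1\}$. The proposition holds for $\NN$: for $l=3$ there is no higher cohomology, and for $l=2$ the map $\pi_0\TMF_1(5)^{hC_2}\to\pi_0\TMF_1(5)$ is an isomorphism because $\TMF_1(5)$ is strongly even \cite[Section 6.2]{Mei18}. Put $\ZZ'=\ZZ\times\NN$. The stack $\NN$ is \'etale locally the product of its coarse moduli space with $BC_2$, so $B'$ is \'etale over $H^0(\NN;\OO)$. The first observation gives $B'_0=B'$. Hence $B_0$ contains all norms from $B'$.

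The trace of a finite \'etale extension of $\Z_{(l)}$ is surjective, so we may base change $\ZZ$ along such an extension. We can thus assume that all supersingular points of $\Spec B$ and $\Spec B'$ have the same residue field.

Away from $\theta=0$ the ring $B$ is \'etale over $A$, and $\Omega_{B/B_0}$ vanishes there. It remains to consider a supersingular point $z\in\Spec B$. Let $K\subset\G$ be its automorphism group and $\overline K$ the image of $K$ in $\G/\{\pm1\}$. Choose $x\in B'$ that is a local parameter of $B'/l$ at one point above $z$ and does not vanish at the others. The completed strict henselization of $B$ at $z$ is $S^K$, and that of $B'$ at each point above $z$ is $S$. At the chosen point we have $S=\W[[x]]$. In $S^K$ the norm of $x$ is a unit times
\[y=\prod_{g\in\overline K}gx.\]
By Weierstrass preparation, $S$ is free of rank $|\overline K|$ over $\W[[y]]$. Thus $\W[[y]]\subset S^K$ is a finite birational extension of a normal ring, and so an equality. The differential of the norm of $x$ therefore generates $\Omega_{B/\Z_{(l)}}$ at $z$. As this norm lies in $B_0$, the module $\Omega_{B/B_0}$ vanishes at $z$.
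\end{proof}

\begin{cor}\label{cor:lift}
Let $M$ and $M'$ be locally free $\TMF_R$-modules. For each $l\in\{2,3\}$ that is not invertible in $R$, assume that $M_{(l)}$ and $M'_{(l)}$ are the modules of covers of $\MM_{(l)}$. Then every morphism $V(M)\to V(M')$ is induced by a module map. In particular, $M\simeq M'$ if and only if $V(M)\cong V(M')$.
\end{cor}
\begin{proof}
We have to show that the edge map of the sheaf of homomorphisms from $M$ to $M'$ is surjective. As $M$ is compact, this can be checked after localizing at each prime. Where $6$ is invertible there is no higher cohomology. At $2$ and $3$ we may write $M=\TMF(\XX)$ and $M'=\TMF(\XX')$. Pushforward along a cover is both left and right adjoint to pullback, so the sheaf of homomorphisms is the pushforward of $\OO^{top}$ from $\XX\times\XX'$. Now apply Proposition \ref{prop:edge}.
\end{proof}

\section{Splittings after localization}\label{sec:local}
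Our aim here is to prove Theorem \ref{thm:local}. Throughout this section $R$ is $\Z_{(l)}$ or $\Q$.

\subsection{Patching isomorphisms}
For a vector bundle $V$ on $\MM_R$ put $F^+V=H^0(V)$ and $F^-V=H^0(V(1))$. Choose an affine scheme $U$ that is a cover of $\MM_R$. Then $H^0(V)$ is the kernel of $V(U)\to V(U\times U)$, a map of finite flat $A$-modules. As $A$ has global dimension at most $2$, the modules $F^\pm V$ are projective. They are free by Seshadri's theorem, which says that finitely generated projective modules over a polynomial ring in one variable over a principal ideal domain are free \cite{Ses58}.

Over $A[(2\theta)^{-1}]$ we have $V\cong(F^+V\otimes\OO)\oplus(F^-V\otimes\omega^{-1})$. Hence
\begin{equation}\label{eq:F}
\Hom(V,W)\to\Hom_A(F^+V,F^+W)\times\Hom_A(F^-V,F^-W)
\end{equation}
is an isomorphism after inverting $2\theta$, and $\phi$ is an isomorphism there if $F^\pm\phi$ are. If $V$ and $W$ are even, then $F^-V=F^-W=0$ and it suffices to invert $\theta$.

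\begin{lemma}\label{lem:patch}
Let $(B,b)$ be one of $(A,\theta)$, $(\Z_{(2)}[j],2\theta)$ or $(\F_2[j],j)$, where $R=\Z_{(2)}$ in the last two cases. Let $H$ be an $A$-module and $\rho\colon H\to M_r(B)\times M_s(B)$ a linear map that is surjective after inverting $b$. Then there is an $N\geq1$ with the following property. If both determinants of $\rho(\phi)$ are congruent to units of $B$ modulo $b^N$, then $\rho(\phi')$ is invertible for some $\phi'\in\phi+bH$.
\end{lemma}
\begin{proof}
Choose $N$ such that the image of $\rho$ contains all multiples of $b^{N-1}$. It suffices to show that $SL_r(B)\to SL_r(B/b^N)$ is surjective, and for this that the target is generated by elementary matrices. In the first and third cases $B/b^N$ is semilocal. In the second case $2$ lies in its Jacobson radical and the quotient by $2$ is the Euclidean ring $\F_2[j]$. Since a matrix of determinant one that is the identity modulo the radical is a product of elementary matrices, the claim follows in all cases.
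\end{proof}

To apply this, we need endomorphisms with prescribed determinants. Call $a\in A$ a \emph{$k$-trace} of $V$ if it is a composite
\[\omega^k\xrightarrow{\iota}V\xrightarrow{\lambda}\omega^k.\]
Multiples of $k$-traces are $k$-traces, and so are the $k$-traces of summands of $V$. The endomorphism $\psi_a=1+\iota\lambda$ is invertible wherever $1+a$ is. If $F$ is an $A$-linear functor with values in finite free modules over a quotient of $A$, the identity $\det(1+XY)=\det(1+YX)$ gives
\begin{equation}\label{eq:sylvester}
\det F(\psi_a)=(1+a)^{\rk F(\omega^k)}.
\end{equation}

\begin{lemma}\label{lem:criterion}
Let $b=\theta$ if $2\in R^\times$ or if $V$ and $W$ are even, and let $b=2\theta$ otherwise. Let $\phi\colon V\to W$ be an isomorphism along the locus $b=0$, and let $b_0\in A$ divide $b$. For each sign $\epsilon$ with $F^\epsilon V\neq0$, assume that
\begin{enumerate}
\item $\det F^\epsilon\phi\in R^\times\cdot(1+b_0A)$, and
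\item $b_0$ is a $k_\epsilon$-trace of $V$ for some $k_\epsilon$ with $(-1)^{k_\epsilon}=\epsilon$.
\end{enumerate}
Then there is an isomorphism $V\to W$ that is congruent modulo $b$ to $\phi\circ\prod_\epsilon\psi_{a_\epsilon}$, where $a_\epsilon$ is a $k_\epsilon$-trace.
\end{lemma}
\begin{proof}
Let $N$ be as in Lemma \ref{lem:patch} for the map \eqref{eq:F}. The map $\phi$ is an isomorphism over an open neighborhood of $b=0$ in $\Spec A$, so $\det F^\epsilon\phi$ is a unit modulo $b^N$. Write it as $c(1+b_0h)$ with $c\in R^\times$, and choose an inverse $1+a_\epsilon$ of $1+b_0h$ modulo $b^N$. Then $b_0$ divides $a_\epsilon$, so $a_\epsilon$ is a $k_\epsilon$-trace. By \eqref{eq:sylvester}, both determinants of $\phi\prod\psi_{a_\epsilon}$ are congruent to units of $R$. Lemma \ref{lem:patch} gives a morphism $\phi'$ with $F^\pm\phi'$ invertible, which is thus an isomorphism away from $b=0$. It is an isomorphism along $b=0$ since it is congruent to $\phi\prod\psi_{a_\epsilon}$.
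\end{proof}

\subsection{Algebraic splitting results}
After inverting $6$, the loci $c_6=0$ and $c_4=0$ are disjoint closed substacks $B\mu_4$ and $B\mu_6$ of the moduli stack. The restrictions of a vector bundle $V$ to them are graded by $\Z/4$ and $\Z/6$, normalized so that $\omega^k$ has weight $k$. We record the ranks of the graded pieces in the \emph{class}
\[[V]\in\bigoplus_{k\in\Z/4}\Z\alpha_k\oplus\bigoplus_{k\in\Z/6}\Z\beta_k.\]
Thus $[\omega^k]=e_k:=\alpha_k+\beta_k$. Let $L=L^+\oplus L^-$ be the span of the $e_k$, split by the parity of $k$. It consists of the vectors whose $\alpha$-coefficients and $\beta$-coefficients have the same sum in each parity, so $[V]\in L$. A basis of $L^+$ is $e_0,e_4,e_6,e_8$.

The splitting statement in the following proposition is \cite[Theorem A]{Mei15}.

\begin{prop}\label{prop:tame}
If $6\in R^\times$, every vector bundle on $\MM_R$ is a sum of powers of $\omega$ and is determined by its class.
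\end{prop}
\begin{proof}
Let $W$ be a vector bundle. Pairing the $\alpha_k$ and $\beta_k$ of equal parity writes $[W]$ as a sum of elements $e_k$. Let $V$ be any sum of powers of $\omega$ with $[V]=[W]$. The restrictions of $V$ and $W$ to $B\mu_4\sqcup B\mu_6$ are isomorphic. Such an isomorphism extends to a morphism $V\to W$, since there is no higher cohomology. Apply Lemma \ref{lem:criterion} with $b_0=1$.
\end{proof}

\begin{defi}
A vector bundle on $\MM_{(3)}$ is \emph{basic} if it is a sum of twists of $\OO$ and $V_1(2)$. A vector bundle on $\MM_{(2)}$ is \emph{basic} if it is a sum of even twists of $\OO$, $V_0(3)$, $V_0(5)$ and $V_1(3)$.
\end{defi}

The bundles $V(\YY_K)$ are basic because $V(\DD_r)=\bigoplus_{i=0}^{r-1}\omega^{12i/r}$.

\begin{lemma}\label{lem:traces}
The element $j$ is a $0$-trace of $V_1(2)$, $V_0(3)$ and $V_0(5)$. The element $2j$ is both a $0$-trace and a $3$-trace of $V_1(3)$.
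\end{lemma}
\begin{proof}
Note that $\MM_1(2)=\MM_0(2)$. For $p=2,3,5$ there is a classical Hauptmodul $t$ for $\Gamma_0(p)$ with $jt=P(t)$, where $P$ is respectively
\[(t+16)^3,\qquad(t+27)(t+3)^3,\qquad(t^2+10t+5)^3;\]
see \cite{Maier}. Both $t$ and $t^{-1}$ are integral over $\Z[\frac1p][j]$ and are therefore functions on $\MM_0(p)$. The trace of $P(0)/t$ is $j-P'(0)$. The numbers $P'(0)=768,756,750$ are divisible by the degrees $p+1=3,4,6$. Hence the function $P(0)/t+P'(0)/(p+1)$ has trace $j$. We take for $\iota$ this function and for $\lambda$ the trace map.

For $p=3$ the pullback of this function to $\MM_1(3)$ has trace $2j$. Finally, $V_1(3)\cong V_1(3)(3)$.
\end{proof}

\begin{thm}\label{thm:rigid}
Let $l\in\{2,3\}$, let $V$ be a basic vector bundle on $\MM_{(l)}$ and let $W$ be a vector bundle with $\widehat W\cong\widehat V$. If $l=2$, assume that $W$ is even or of the form $V(\XX)$ for a cover $\XX$. Then $W\cong V$.
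\end{thm}
\begin{proof}
Put $\Lambda=\End(V)$ and $H=\Hom(V,W)$. The right $\Lambda/\mathfrak m\Lambda$-module $H/\mathfrak mH$ becomes free of rank one after extending scalars to $\overline\F_l$. By the Noether--Deuring theorem it is itself free of rank one. Let $\phi\in H$ lift a generator. By Nakayama's lemma, $\phi$ generates $\Hom(\widehat V,\widehat W)$ over $\End(\widehat V)$. So $\widehat\phi$ is surjective and hence an isomorphism. Thus $\phi$ is an isomorphism along $\theta=0$.

The constant terms of $\det F^\pm\phi$ are units. If $l=3$ or $W$ is even, we conclude by Lemmas \ref{lem:traces} and \ref{lem:criterion} with $b_0=j$.

In the remaining case, we claim that $\phi$ can be chosen to be an isomorphism along the whole locus $2=0$. Granting this, $\det F^\pm\phi$ is a unit in $\F_2[j]$ and therefore lies in $\Z_{(2)}^\times\cdot(1+2jA)$. We then conclude by the same two lemmas with $b_0=2j$.

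To prove the claim, let $1+\tau$ act on $V/2$, where its square is zero, and put
\[\GG_1V=\im(1+\tau),\qquad\GG_2V=\ker(1+\tau)/\im(1+\tau).\]
Then $V/2$ has a natural filtration with quotients $\GG_1V$, $\GG_2V$, $\GG_1V$. Let $F_iV$ be the quotient of the $\F_2[j]$-module $H^0(\GG_iV)$ by its torsion; it is finite and free.

\'Etale locally on $\Spec A[\theta^{-1}]$, both $V$ and $W$ are $\OO[C_2]$-modules of the form $\OO[C_2]^r\oplus\OO^s$. For such a module, $\GG_1$ and $\GG_2$ are free over $\OO/2$ of ranks $r$ and $s$, with trivial $\tau$-action. Block diagonal maps induce arbitrary maps on them. Therefore
\[H\to\Hom(F_1V,F_1W)\times\Hom(F_2V,F_2W)\]
is surjective after inverting $j$. Moreover, a morphism on which $F_1$ and $F_2$ are invertible is an isomorphism at all ordinary points of characteristic $2$.

The determinants of $F_1\phi$ and $F_2\phi$ lie in $1+j\F_2[j]$. We show that, provided $F_iV\neq0$, every element of this set is $\det F_i\psi$ for an endomorphism $\psi$ of $V$ that is invertible at the supersingular point and induces the identity on $F_{3-i}V$.

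If $F_2V\neq0$, then one of the summands of $V$ in the definition of a basic bundle is even. On this summand $\GG_1$ vanishes, and we take $\psi=\psi_a$ with $a\in jA$, using Lemma \ref{lem:traces} and \eqref{eq:sylvester}.

If $F_1V\neq0$, then $V$ has a summand $V_1(3)$, up to an even twist. We have $\GG_2V_1(3)=0$ and $\GG_1V_1(3)=V_0(3)/2$. The functor $\Hom(V_1(3),-)=H^0(\MM_1(3);-)$ is exact, because $\MM_1(3)$ is the quotient of an affine scheme by the multiplicative group. Hence the endomorphisms $\psi_a$ of $V_0(3)$ with $a\in jA$ lift along the surjection $1+\tau\colon V_1(3)\to V_0(3)$. The lifts have the required determinants, and the filtration shows that they are invertible at the supersingular point.

After composing $\phi$ with these endomorphisms, we may assume that both $\det F_i\phi$ are congruent to $1$ modulo any given power of $j$. Lemma \ref{lem:patch} for $(\F_2[j],j)$ now proves the claim.
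\end{proof}

\subsection{The topological splitting results}
\begin{proof}[Proof of Theorem \ref{thm:local}]
By Lemma \ref{lem:models}, the covers $\XX$ and $\coprod_i\YY_{K_i}$ have isomorphic supersingular fibers. Their vector bundles are isomorphic by Theorem \ref{thm:rigid}, and their modules are equivalent by Corollary \ref{cor:lift}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:zero}, parts 1 and 2]
The stabilizer $K\subset\G$ of a cyclic subgroup of order $n$ contains $-1$ and fixes a line in $E_{ss}[p]$ for each prime $p|n$. If $p$ is odd, $\G$ embeds into $SL_2(\F_p)$, and subgroups of order prime to $p$ of a Borel subgroup are cyclic. If $p=2$, then $l=3$ and $\G$ permutes the three lines transitively. This excludes $K=Q_8$ and $K=\G$, so $K$ is $C_2$, $C_4$ or $C_6$.

If $g\in\G$ has order $4$ or $3$, then $\Z[g]$ is a Dedekind ring and $E_{ss}[n]$ is free of rank one over $\Z[g]/n$. The $g$-stable cyclic subgroups of order $n$ thus correspond to ring homomorphisms $\Z[g]\to\Z/n$. There are $\nu_2$ and $\nu_3$ of these, respectively.

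For $l=2$, an element of order $4$ has two fixed points on $\G/C_4$ and an element of order $3$ has one on $\G/C_6$. For $l=3$ these numbers are one and two. This determines the numbers of orbits of types $\G/C_4$ and $\G/C_6$. The number of orbits $\G/C_2$ follows since the fiber has $m$ elements. Now apply Theorem \ref{thm:local}.
\end{proof}

\section{Integral splittings}\label{sec:integral}
In this section we assemble local equivalences into a global one. The obstruction lies in a quotient of a split torus, and we will exhibit enough automorphisms to make it vanish.

\subsection{Rational automorphisms}
For a vector bundle $V$, let $L_V\subset L$ consist of the vectors that involve only those $\alpha_k$ and $\beta_k$ that occur in $[V]$. It is a direct summand of $L$ and is spanned by the $e_k$ that it contains. By Proposition \ref{prop:tame}, the corresponding $\omega^k$ are summands of $V_\Q$, and of $V_{(l)}$ for $l>3$.

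Taking the determinants on the graded pieces over $B\mu_4$ and $B\mu_6$ defines a homomorphism
\[\delta\colon\Aut(V_\Q)\to L_V\otimes\Q^\times,\]
whose target we write additively. It lands in this subgroup because the determinants of an automorphism on the even and odd parts of $V_\Q$ are constants. Multiplication by $x$ on a summand $V'$ has image $[V']\otimes x$, so $\delta$ is surjective.

Call $g\in\Aut(V_\Q)$ \emph{connected} if $g=g(1)$ for a unit $g(x)$ of the polynomial ring $\End(V_\Q)[x]$ with $g(0)=1$. The connected automorphisms form a subgroup, which contains $1+h$ whenever $h^2=0$. As units of $\Q[x]$ are constant, $\delta(g(x_0))=0$ for all $x_0\in\Q$.

\begin{lemma}\label{lem:connected}
Assume that neither the even nor the odd part of $V_\Q$ has rank $2$. Then every element of $\ker\delta$ is connected.
\end{lemma}
\begin{proof}
By treating the two parts separately and twisting, we may assume $V_\Q=\bigoplus_{i=1}^r\omega^{k_i}$ with all $k_i$ even. The $\Q[j]$-module $H^0(\omega^{k_i})$ is generated by a monomial $c_4^{s_i}c_6^{t_i}\Delta^{u_i}$ with $0\leq s_i\leq2$ and $0\leq t_i\leq1$. In this basis, $\End(V_\Q)$ is the ring of matrices over $\Q[j]$ whose entry from $i$ to $i'$ vanishes at $j=0$ if $s_i>s_{i'}$ and vanishes at $j=1728$ if $t_i>t_{i'}$. These matrices are block triangular at each of the two points, and the components of $\delta$ are the determinants of the diagonal blocks.

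Let $g\in\ker\delta$. Its value at $j=0$ is a product of elementary matrices $1+aE_{ii'}$ of the allowed shape. Each of them is the value of the connected automorphism $1+a(1-j/1728)E_{ii'}$, which is the identity at $j=1728$. Arguing in the same way at the other point, we may assume $g\equiv1$ modulo $\theta$. Then $\det g=1$, and we are done if $r\leq1$.

If $r\geq3$, two of the $t_i$ agree, say $t_1=t_2$. For an ideal $I$ in a Dedekind ring $B$, the stable range theorem gives $SL_r(B,I)=SL_2(B,I)\cdot E_r(B,I)$ \cite[Chapter V]{Bass}. Here $SL_r(B,I)$ is the congruence subgroup, and $E_r(B,I)$ is generated by conjugates of elementary matrices congruent to $1$ modulo $I$. We take $B=\Q[j]$ and $I=(\theta)$. The generators of $E_r(B,I)$ are of the form $1+h$ with $h\in\End(V_\Q)$ and $h^2=0$, so they are connected.

It remains to treat a matrix $g(j)\in SL_2(B,I)$, placed in the first two rows and columns. The matrix $g(xj)$ and its inverse are the identity at $j=0$ and lie within one diagonal block at $j=1728$. So $g(xj)$ is a unit of $\End(V_\Q)[x]$ that connects $1$ to $g$.
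\end{proof}

\subsection{Local automorphisms}
For a vector bundle $V$ on $\MM_{(l)}$ put
\[U_l(V)=\delta(\Aut V),\qquad\Ub_l(V)=\{y\in L_V/2\ :\ y\otimes(-1)\in U_l(V)\}.\]
Twisting $V$ by $\omega^k$ shifts all indices by $k$. Both groups contain the corresponding groups of each summand of $V$, and $\Ub_l(V)$ contains the class of each summand. For $l>3$ we have $U_l(V)\supset L_V\otimes\Z_{(l)}^\times$. If a constant $a\in l\Z_{(l)}$ is a $k$-trace of $V$, then $\psi_a$ is an automorphism, and \eqref{eq:sylvester} gives
\begin{equation}\label{eq:ek}
e_k\otimes(1+a\Z_{(l)})\subset U_l(V).
\end{equation}

\begin{lemma}\label{lem:units}
Let $l\in\{2,3\}$ and $V=V(\XX)$ for a cover $\XX$ of $\MM_{(l)}$. Then
\[U_l(V)+L_V\otimes\{\pm1\}\supset L_V\otimes\Z_{(l)}^\times.\]
Moreover, for $l=2$ we have
\[\beta_1+\beta_5\in\Ub_2(V_1(3)),\qquad e_6+e_4,\ e_6+e_8\in\Ub_2(V_0(3)),\qquad e_0,e_4,e_8\in\Ub_2(V_0(5)).\]
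\end{lemma}
\begin{proof}
Decompose $V$ as in Theorem \ref{thm:local}. We first note that $L_V$ is the sum of the lattices of the summands. The lattice of $V_1(3)$ is $L$, and those of $V_1(2)$, $V_0(3)$ and $V_0(5)$ are $L^+$. If all summands that contribute to a given parity are line bundles, they are of the form $\omega^{3i}$ for $l=3$ and $\omega^{4i}$ for $l=2$. They then have a common $\beta$-component, respectively a common $\alpha$-component, and so their classes span $L_V$ in this parity. It thus suffices to treat the four bundles just named.

\emph{The bundle $V_1(2)$ for $l=3$.} The degree $3$ is a $0$-trace, and by periodicity also a $4$-trace and an $8$-trace. So \eqref{eq:ek} gives $e_k\otimes(1+3\Z_{(3)})$ for $k=0,4,8$. Scalars give $[V_1(2)]\otimes\Z_{(3)}^\times$, where $[V_1(2)]=e_4+e_6+e_8$. These four vectors span $L^+$, and $\Z_{(3)}^\times=\pm(1+3\Z_{(3)})$.

\emph{The bundle $V_1(3)$ for $l=2$.} Its sections are functions on the points of order $3$. The Weil pairing defines the endomorphism
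\[(\Phi f)(P)=\sum_{Q\neq0}\langle P,Q\rangle f(Q).\]
For even $f$ we have $\Phi f=3f-\frac12\sum_Qf(Q)$. On odd functions $\Phi$ is the Fourier transform; it satisfies $\Phi^2=9$ and has trace zero. Rationally we obtain
\[V_1(3)=\OO\oplus V^0\oplus V'\oplus V'',\]
where $V^0$ consists of the even functions with sum zero and $V',V''$ are odd of rank $2$. On these four summands $\Phi$ acts by $(-1,3,3,-3)$.

The geometric fibers of $V'$ and $V''$ are two-dimensional representations of $SL_2(\F_3)$ on which $-1$ acts by $-1$. They are thus faithful on $Q_8$, so elements of order $4$ or $3$ do not act by scalars. An element of order $3$ has eigenvalues $1,1,\zeta_3,\zeta_3^2$ on their sum. Hence
\[\{[V'],[V'']\}=\{e_3+e_1,\ e_3+e_5\}.\]
For $x\in\Z_{(2)}$, the endomorphisms $1+x(1-\tau)(3+\Phi)$, $1+x(1-\tau)(3-\Phi)$ and $1+x(3-\Phi)$ act on the four summands by
\[(1,1,1+12x,1),\qquad(1,1,1,1+12x),\qquad(1+4x,1,1,1+6x).\]
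They have unit determinant and are therefore automorphisms of $V_1(3)$. Since $\Z_{(2)}^\times=\pm(1+4\Z_{(2)})$, we obtain up to signs all of $y\otimes\Z_{(2)}^\times$ for $y=[V']$ and $y=[V'']$, and then for $y=e_0$. As $V_1(3)\cong V_1(3)(3)$, the same holds for all shifts of these vectors by multiples of $3$, and these span $L$. The automorphism $\tau$ shows that $\Ub_2$ contains $[V']+[V'']\equiv\beta_1+\beta_5$.

\emph{The bundle $V_0(3)$ for $l=2$.} It is the kernel of $\tau-1$ on $V_1(3)$. So the first claim follows from the previous case by restricting automorphisms and projecting to $L^+$. It is also isomorphic to the twist by $\omega^3$ of the kernel of $\tau+1$. On the latter, $\pm\Phi/3$ are involutions with determinants $[V'']\otimes(-1)$ and $[V']\otimes(-1)$. Shifting by $3$ gives $e_6+e_4$ and $e_6+e_8$.

\emph{The bundle $V_0(5)$ for $l=2$.} The bundle $\widehat V_0(5)$ is the pushforward of the structure sheaf of $\Spec S/C_4$. On this stack $\omega^4$ is trivialized by a cube root of $\Delta$. Theorem \ref{thm:rigid} thus gives $V_0(5)(4)\cong V_0(5)$. The degree $6$ is therefore a $k$-trace for $k=0,4,8$, and $U_2$ contains $e_k\otimes\Z_{(2)}^\times$ for these $k$.

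These elements generate the kernel of the $\alpha_2$-coordinate $L^+\otimes\Z_{(2)}^\times\to\Z_{(2)}^\times$. It remains to see that the $\alpha_2$-coordinates of $U_2$ generate $\Z_{(2)}^\times$ together with $-1$. As $\omega^2$ is a rational summand, some power $2^N$ is a $2$-trace, and \eqref{eq:ek} gives all of $1+2^N\Z_{(2)}$. Since $-1$ and $-5$ generate $(\Z/2^N)^\times$, it suffices to find an automorphism with coordinate $-5$.

For the Hauptmodul $t$ of Lemma \ref{lem:traces} we have
\[t\,(j-1728)=(t^2+22t+125)(t^2+4t-1)^2.\]
The two double roots correspond to the two pairs of subgroups that are interchanged by a generator of $\mu_4$. Each pair contributes one dimension to the piece of weight $2$. Multiplication by $t+2$ therefore has determinant $(\sqrt5)(-\sqrt5)=-5$ on this piece. It is invertible at the supersingular point, where $t=1$. By Lemma \ref{lem:criterion} with $b_0=j$, there is an automorphism congruent modulo $\theta$ to $(t+2)\psi_a$ for a $0$-trace $a$. The factor $\psi_a$ has determinant $1$ on the piece of weight $2$, which finishes the proof.
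\end{proof}

\begin{defi}
A vector bundle $V$ on $\MM_R$ is \emph{admissible} if the following hold.
\begin{enumerate}
\item Neither the even nor the odd part of $V_\Q$ has rank $2$.
\item For each $l\in\{2,3\}$ not invertible in $R$, we have $V_{(l)}\cong V(\XX_l)$ for a cover $\XX_l$ of $\MM_{(l)}$.
\item If neither $2$ nor $3$ is invertible in $R$, then $V$ is even or the supersingular fiber of $\XX_2$ contains a free orbit.
\end{enumerate}
\end{defi}

\begin{lemma}\label{lem:signs}
If $V$ is admissible and neither $2$ nor $3$ is invertible in $R$, then $\Ub_2(V_{(2)})+\Ub_3(V_{(3)})=L_V/2$.
\end{lemma}
\begin{proof}
We abbreviate the two groups to $\Ub_2$ and $\Ub_3$. Say that $K$ \emph{occurs at $l$} if $\G/K$ is an orbit in the supersingular fiber of $\XX_l$. Then $V(\YY_K)$ is a summand of $V_{(l)}$. We use Lemma \ref{lem:units} throughout.

Suppose that $K=1$ occurs at $2$. All twists of $V_1(3)$ are then summands of $V_{(2)}$. So $\Ub_2$ contains all $\beta_k+\beta_{k+2}$, and these span the kernel of the projection of $L/2$ to the $\alpha$-coordinates. Since $\beta_1$ occurs in $[V]$, the group $K=1$ also occurs at $3$. Thus $\Ub_3$ contains the classes $[V_1(2)(k)]$, which project to $\alpha_{k+2}$, and we are done.

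From now on $V$ is even. If $C_2$ occurs at $2$, then $\Ub_2$ contains $e_6+e_4$, $e_6+e_8$ and their shifts by multiples of $4$. These span the sums of an even number of the $e_{2k}$, a subgroup of index $2$ in $L^+/2$. The bundle $V_{(3)}$ has a summand of odd rank, whose class supplies the rest.

If $C_4$ or $Q_8$ occurs at $2$, then $\Ub_2$ contains $e_0,e_4,e_8$, which span the kernel of the $\alpha_2$-coordinate on $L^+/2$. If $\alpha_2$ occurs in $[V]$, some $K\neq\G$ occurs at $3$. Then $\omega^6$ or $V_1(2)$ is a summand of $V_{(3)}$, and both have $\alpha_2$-coordinate $1$.

Finally, suppose that only $\G$ and $C_6$ occur at $2$. If $C_6$ does not occur, then $V_{(2)}$ is trivial and there is nothing to show. Otherwise $\Ub_2$ contains $e_6+e_4$ and $e_6+e_8$. The coefficient of $\beta_0$ in $[V]$ exceeds that of $\beta_2$, which is positive. Hence one of $\G,C_6$ and one of $C_4,C_2$ occur at $3$. So $\Ub_3$ contains $[\OO]=e_0$ and $[V_1(2)]=e_4+e_6+e_8$. These four vectors span $L^+/2$.
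\end{proof}

\subsection{A local-global principle}
\begin{thm}\label{thm:hasse}
Let $V$ and $W$ be vector bundles on $\MM_R$ with $V$ admissible. Assume that $[V]=[W]$ and that $V_{(l)}\cong W_{(l)}$ for each $l\in\{2,3\}$ not invertible in $R$. Then $V\cong W$.
\end{thm}
\begin{proof}
All primes in this proof are non-invertible in $R$, and we write $U_l=U_l(V_{(l)})$. By Proposition \ref{prop:tame} there are isomorphisms $\phi\colon V_\Q\to W_\Q$ and $\phi_l\colon V_{(l)}\to W_{(l)}$ for all $l$. We may take $\phi_l=\phi$ for almost all $l$. Put $g_l=\phi^{-1}\phi_l\in\Aut(V_\Q)$.

We first find $t\in L_V\otimes\Q^\times$ with $\delta(g_l)-t\in U_l$ for all $l$. By unique factorization, there is a $t$ with $\delta(g_l)-t\in L_V\otimes\Z_{(l)}^\times$ for all $l$. The primes $l>3$ are then settled, and we are still free to change $t$ by elements of $L_V\otimes\{\pm1\}$. For $l\in\{2,3\}$, Lemma \ref{lem:units} gives $s_l\in L_V/2$ with
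\[\delta(g_l)-t\in s_l\otimes(-1)+U_l.\]
If only one of these two primes is present, we add $s_l\otimes(-1)$ to $t$. If both are present, Lemma \ref{lem:signs} gives $s_2+s_3=u_2+u_3$ with $u_l\in\Ub_l$. We then add $s\otimes(-1)$ to $t$, where $s=s_2+u_2=s_3+u_3$.

As $\delta$ is surjective, we can change $\phi$ so that $t=0$. After changing the $\phi_l$ by local automorphisms, we have $\delta(g_l)=0$ for all $l$. We can still take $\phi_l=\phi$ outside a finite set $\Sigma$ of primes.

We now remove one prime $l$ from $\Sigma$. By Lemma \ref{lem:connected} there is a unit $g(x)\in\End(V_\Q)[x]$ with $g(0)=1$ and $g(1)=g_l$. Choose an integer $x_0$ that is divisible by the prime-to-$l$ parts of the denominators of the coefficients of $g(x)$ and $g(x)^{-1}$, and that is congruent to $1$ modulo a high power of $l$. Then $g(x_0)$ is an automorphism of $V_{(p)}$ for all $p\neq l$, and $g_l^{-1}g(x_0)$ is an automorphism of $V_{(l)}$. Thus $\phi g(x_0)$ is an isomorphism at $l$ and at all primes outside $\Sigma$. Replacing $\phi$ by it preserves the conditions $\delta(g_p)=0$.

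After finitely many steps, $\phi$ and $\phi^{-1}$ are integral at every prime. They are then defined over $R$.
\end{proof}

Together with Corollary \ref{cor:lift}, this has the following topological form.

\begin{cor}\label{cor:hasse}
Let $M$ and $M'$ be locally free $\TMF_R$-modules with $V(M)$ admissible and $[V(M)]=[V(M')]$. For each $l\in\{2,3\}$ not invertible in $R$, assume that $M_{(l)}\simeq M'_{(l)}\simeq\TMF(\XX_l)$ for a cover $\XX_l$ of $\MM_{(l)}$. Then $M\simeq M'$.
\end{cor}

\subsection{The integral splitting results}
We now construct $Y$. There is a $2$-local spectrum $DA(1)$ with cells in dimensions $0,2,4,6,6,8,10,12$ and a $3$-local spectrum $X_3$ with cells in dimensions $0,4,8$ such that
\[\TMF\wedge DA(1)\simeq\TMF_1(3)_{(2)}\qquad\text{and}\qquad\TMF\wedge X_3\simeq\TMF_1(2)_{(3)}\]
as $\TMF$-modules; see Mathew \cite{Mat16}. Glue $DA(1)$ along its rationalization to a wedge of $\Z[\frac12]$-local spheres, matching bases of homology. This gives a finite spectrum $Y_2$ with cells in the same dimensions. Define $Y_3$ from $X_3$ in the same way and put
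\[Y=Y_2\wedge Y_3.\]
The module $\TMF\wedge Y$ is locally free of rank $24$. By the periodicities of $\TMF_1(3)$ and $\TMF_1(2)$, its $2$-localization is $\TMF(\YY_1)$ and its $3$-localization is $\TMF(\YY_1)^{\oplus2}$. Hence, by Theorem \ref{thm:local},
\begin{equation}\label{eq:Y}
(\TMF\wedge Y)_{(l)}\simeq\TMF_1(5)_{(l)}\qquad\text{for }l=2,3.
\end{equation}
In particular, its vector bundle is admissible, of class $6\sum\alpha_k+4\sum\beta_k$.

\begin{thm}\label{thm:rep}
Let $\XX$ be a cover of $\MM_R$ whose points have trivial automorphism groups and whose degree $d$ is divisible by $24$. Then $\TMF(\XX)\simeq(\TMF_R\wedge Y)^{\oplus d/24}$.
\end{thm}
\begin{proof}
The groups $\mu_4$, $\mu_6$ and $\G$ act freely on the respective fibers. The two sides therefore have the same class, and they agree at $2$ and $3$ by Theorem \ref{thm:local} and \eqref{eq:Y}. Apply Corollary \ref{cor:hasse}.
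\end{proof}

This applies to $\MM(n)$ for $n\geq3$. It also proves the first part of Theorem \ref{thm:main}. Indeed, an integer $n\geq5$ is divisible by $6$, $8$, $9$ or a prime $p\geq5$, and in each case $24$ divides $d_n$.

\begin{proof}[Proof of Theorem \ref{thm:zero}, part 3]
Let $p\in\{5,7,11\}$. By Proposition \ref{prop:tame} and Corollary \ref{cor:lift}, there is a finite sum $F$ of even shifts of $\TMF$ with $F_\Q\simeq\TMF_0(p)_\Q$. By compactness, this equivalence exists after inverting $pN$ for some $N$ prime to $p$. Gluing $\TMF_0(p)$ and $F[\frac1N]$ along it gives a locally free $\TMF$-module $T_p$ with $T_p[\frac1p]\simeq\TMF_0(p)$.

Let $n\geq5$. The involutions $x\mapsto-x$ and $x\mapsto-1-x$ act freely on the respective sets of roots, so $\nu_2$ and $\nu_3$ are even. The number of cusps $\nu_\infty=\sum_{d|n}\varphi(\gcd(d,n/d))$ is even as well, by pairing $d$ with $n/d$. The genus formula for $X_0(n)$ \cite[Chapter 3]{DS} reads $\kappa=g-1+\nu_\infty/2$, so $\kappa$ is a nonnegative integer.

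The triple $(m,\nu_2,\nu_3)$ is $(6,2,0)$, $(8,0,2)$ and $(12,0,0)$ for the levels $5$, $7$ and $11$. Both sides of the asserted equivalence therefore have the same total triple. The class $[V_0(n)]$ is a linear function of this triple, since it is given by the permutation characters of $\mu_4$ and $\mu_6$. The multiplicities in parts 1 and 2 are linear in it too. Finally, $V_0(n)$ is even of rank at least $6$ and thus admissible. Apply Corollary \ref{cor:hasse}.
\end{proof}

\section{Equivariant $\TMF$}\label{sec:equivariant}
We now turn to fixed points. For a finite abelian group $G$ with character group $\widehat G$, the spectrum $\TMF^G$ consists of the global functions on $\Hom(\widehat G,\mathcal E^{top})$, where $\mathcal E^{top}$ is the universal oriented elliptic curve; see \cite{GM} and \cite[Section 4]{Mei18}. This stack is finite and flat of degree $|G|^2$ over the derived moduli stack, and it is \'etale after inverting $|G|$. So $\TMF^G$ is locally free of rank $|G|^2$, the zero section splits off a copy of $\TMF$, and
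\[\TMF^{G\times G'}\simeq\TMF^G\wedge_{\TMF}\TMF^{G'}.\]

\begin{lemma}\label{lem:absorb}
If $M$ is a locally free $\TMF$-module of rank $r$, then $M\wedge Y\simeq(\TMF\wedge Y)^{\oplus r}$.
\end{lemma}
\begin{proof}
Let $l\in\{2,3\}$. By the Tate normal form, $\MM_1(5)_{(l)}$ is an affine open subscheme of $\mathbb A^1_{\Z_{(l)}}$. A vector bundle on it extends to a reflexive sheaf on this regular surface. The extension is locally free and hence trivial by Seshadri's theorem. Thus $M\wedge_{\TMF}\TMF_1(5)_{(l)}$ is free of rank $r$ over $\TMF_1(5)_{(l)}$. By \eqref{eq:Y}, both sides of the claim localize to $\TMF_1(5)_{(l)}^{\oplus r}$. In particular they have the same class, and Corollary \ref{cor:hasse} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, part 2]
Write $G=G_6\times G'$ and $\TMF^{G'}\simeq\TMF\oplus M$. After inverting $|G'|$, the module $M$ belongs to the cover of nonzero homomorphisms from $\widehat{G'}$ to the universal curve. Its degree $|G'|^2-1$ is divisible by $24$. Its points have no automorphisms, since a nontrivial automorphism of an elliptic curve fixes no point of order at least $5$. Theorem \ref{thm:rep} thus shows that $M$ and $(\TMF\wedge Y)^{\oplus(|G'|^2-1)/24}$ agree after inverting $|G'|$. As $|G'|$ is prime to $6$, they agree over $\Z$ by Corollary \ref{cor:hasse}. Now smash with $\TMF^{G_6}$ and apply Lemma \ref{lem:absorb}.
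\end{proof}

For an arbitrary finite group $G$, the fixed points $(\TMF_{(l)})^G$ are defined as the limit of the spectra $(\TMF_{(l)})^B$ over the category of orbits $G/B$ with $B$ abelian \cite{Lur19,GM}. The first assertion of the following corollary is an easy case of the character theory in \cite{Lur19}.

\begin{cor}\label{cor:nonabelian}
Let $G$ be a finite group of order $n$ prime to $l$. Then $(\TMF_{(l)})^G\simeq\TMF(\XX_G)$, where $\XX_G$ is the cover whose fiber at $E$ is the set of conjugacy classes of homomorphisms $\Hom(E[n],\Z/n)\to G$. Consequently, it decomposes as in Theorem \ref{thm:local} if $l\leq3$, and it is a sum of even shifts of $\TMF_{(l)}$ if $l>3$.
\end{cor}
\begin{proof}
The limit is the value of $\OO^{top}$ on the colimit, taken in sheaves of spaces, of the covers $\Hom(\widehat B,E)=\Hom(\Hom(E[n],\Z/n),B)$. \'Etale locally this diagram is constant. Its colimit is then the classifying space of the category of pairs $(G/B,\ \rho\colon(\Z/n)^2\to B)$.

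Replacing $B$ by the image of $\rho$ is right adjoint to the inclusion of the groupoid of pairs with $\rho$ surjective. The components of this groupoid are the conjugacy classes of homomorphisms to $G$, and its automorphism groups are the $Z_G(B)/B$. These groups have invertible order. So $\OO^{top}$ takes the same value on the colimit as on its sheaf of components, which is $\XX_G$. For $l>3$ we conclude by Proposition \ref{prop:tame} and Corollary \ref{cor:lift}.
\end{proof}

\section{The compactified conjecture}\label{sec:compact}
It remains to prove Theorem \ref{thm:counter}. The periodic decomposition of $\TMF_0(n)_{(3)}$ contains $\nu_3/2$ copies of $\TMF_{(3)}$, and we will see that at most one of them can extend over the cusp as a summand.

\begin{proof}[Proof of Theorem \ref{thm:counter}]
We localize at $3$. The automorphism $[-1]$ is defined at every point of $\MMb_0(n)$ and acts on $\omega$ by $-1$. It acts trivially on cohomology, so $H^1(\MMb_0(n);\omega)$ is killed by $2$ and vanishes.

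Let $\overline V$ be the pushforward of the structure sheaf along the finite flat map $\MMb_0(n)\to\MMb$. It is $\pi_0$ of the locally free sheaf that corresponds to $\Tmf_0(n)$ \cite[Section 2.2]{Mei18}. Suppose that $\Tmf_0(n)$ decomposes as conjectured. Then $\overline V$ is a sum of line bundles and of twists of the pushforward of $\OO_{\MMb_1(2)}$. Every line bundle on $\MMb$ is a power of $\omega$ \cite{FO}.

Pull this decomposition back to $\Spec S/\G$, where the Krull--Schmidt theorem holds. By Theorem \ref{thm:zero}, the bundle $\widehat V_0(n)$ has $\widehat\OO^{\oplus\nu_3/2}$ as a summand. No twist of $\widehat V_1(2)$ has a summand $\widehat\OO$: its fiber at the closed point is induced from $C_4$ and thus projective over $\overline\F_3[\G]$, whereas the trivial module is not projective. So at least $\nu_3/2\geq2$ of the line bundle summands $\omega^k$ of $\overline V$ become trivial on $\Spec S/\G$. This stack contains points of characteristic zero with $j=0$ and with $j=1728$. Hence $12|k$ for these summands.

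Now rationalize. If $12|k$ and $k\leq-12$, then $H^1(\MMb_\Q;\omega^{k+2})\neq0$, since it is Serre dual to $H^0(\MMb_\Q;\omega^{-12-k})$. But $H^1(\MMb_0(n)_\Q;\omega^2)=0$ \cite[Section 2.1]{Mei18}. So both summands have $k\geq0$, and each has a nonzero global section. This contradicts $H^0(\MMb_0(n)_\Q;\OO)=\Q$.
\end{proof}

\begin{thebibliography}{MM15}
\bibitem[Bas68]{Bass} H.~Bass, \emph{Algebraic $K$-theory}, Benjamin, 1968.
\bibitem[BR21]{BR} R.~Bruner and J.~Rognes, \emph{The Adams spectral sequence for topological modular forms}, Amer. Math. Soc., 2021.
\bibitem[Chu22]{Chua} D.~Chua, \emph{$C_2$-equivariant topological modular forms}, Math. Z. (2022).
\bibitem[CR87]{CR} C.~Curtis and I.~Reiner, \emph{Methods of representation theory}, Vols. I and II, Wiley, 1981 and 1987.
\bibitem[DS05]{DS} F.~Diamond and J.~Shurman, \emph{A first course in modular forms}, Springer, 2005.
\bibitem[FO10]{FO} W.~Fulton and M.~Olsson, \emph{The Picard group of $\MM_{1,1}$}, Algebra Number Theory 4 (2010).
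\bibitem[GM20]{GM} D.~Gepner and L.~Meier, \emph{On equivariant topological modular forms}, arXiv:2004.10254.
\bibitem[Hop02]{Hop02} M.~Hopkins, \emph{Algebraic topology and modular forms}, Proc. ICM 2002, arXiv:math/0212397.
\bibitem[LTY25]{LTY} Y.-H.~Lin, A.~Tominaga and M.~Yamashita, \emph{Genuine $C_n$-equivariant TMF}, arXiv:2510.23602.
\bibitem[Lur19]{Lur19} J.~Lurie, \emph{Elliptic cohomology III: Tempered cohomology}, preprint, 2019.
\bibitem[MR09]{MR09} M.~Mahowald and C.~Rezk, \emph{Topological modular forms of level 3}, Pure Appl. Math. Q. 5 (2009).
\bibitem[Mai09]{Maier} R.~Maier, \emph{On rationally parametrized modular equations}, J. Ramanujan Math. Soc. 24 (2009).
\bibitem[Mat16]{Mat16} A.~Mathew, \emph{The homology of tmf}, Homology Homotopy Appl. 18 (2016), arXiv:1305.6100.
\bibitem[MM15]{MM15} A.~Mathew and L.~Meier, \emph{Affineness and chromatic homotopy theory}, J. Topol. 8 (2015).
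\bibitem[Mei15]{Mei15} L.~Meier, \emph{Vector bundles on the moduli stack of elliptic curves}, J. Algebra 428 (2015), arXiv:1307.8310.
\bibitem[Mei16]{Mei16} L.~Meier, \emph{(Topological) modular forms with level structures: decompositions and duality}, arXiv:1609.09264.
\bibitem[Mei18]{Mei18} L.~Meier, \emph{Topological modular forms with level structure: decompositions and duality}, arXiv:1806.06709.
\bibitem[Mei22]{Mei22} L.~Meier, \emph{Additive decompositions for rings of modular forms}, Doc. Math. 27 (2022), arXiv:1710.03461.
\bibitem[MO18]{MO} L.~Meier and V.~Ozornova, \emph{Rings of modular forms and a splitting of $TMF_0(7)$}, arXiv:1812.04425.
\bibitem[Mil71]{Mil71} J.~Milnor, \emph{Introduction to algebraic $K$-theory}, Princeton Univ. Press, 1971.
\bibitem[Qui76]{Qui76} D.~Quillen, \emph{Projective modules over polynomial rings}, Invent. Math. 36 (1976).
\bibitem[Ses58]{Ses58} C.~S.~Seshadri, \emph{Triviality of vector bundles over the affine space $K^2$}, Proc. Nat. Acad. Sci. U.S.A. 44 (1958).
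\bibitem[Shi19]{Shin} M.~Shin, \emph{The Brauer group of the moduli stack of elliptic curves over algebraically closed fields of characteristic 2}, J. Pure Appl. Algebra 223 (2019).
\end{thebibliography}
\end{document}
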